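\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Optimal single-shot universality of quantum Wiener architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum Wiener (qWiener) architecture is a continuously monitored linear quantum network followed by a static classical readout. Its universality has been established for the mean response, using active components. We determine the accuracy it can reach from a single measurement record, with $n$ modes and photon flux $P$. For inputs of H\"older smoothness $s$ and Lipschitz fading-memory targets, the optimal error with coherent light is of order $n^{-s}+(\log P/P)^{s/(2s+\beta)}$, where $\beta=3$ for concatenated oscillators, $\beta=2$ for passive networks and $\beta=1$ for general linear networks. With squeezed light the second term becomes $(\log P/P^2)^{s/(2s+b)}$, with $b=5,4,2$ respectively. In all six cases one explicit reservoir attains the rate for every target, and a lower bound matches it up to a constant. We also prove that randomly sampled passive oscillators are almost surely universal. Finally, with coherent light no quantum device improves on the worst-case error of a classical Wiener architecture by more than a constant factor, whereas squeezed light gives a polynomial improvement.
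\end{abstract}

\maketitle

\section{Introduction}

In reservoir computing (RC) \cite{jaeger,maass}, a fixed dynamical system stores the recent history of a signal, and a trained memoryless map converts what is stored into an output. The simplest universal example is the Wiener architecture \cite{wiener}, a bank of linear filters followed by a polynomial. Boyd and Chua \cite{boyd} showed that it approximates every fading-memory filter on bounded, slew-limited inputs.

Quantum reservoir computing \cite{fujii,nokkala} uses a quantum system as the memory. Benavoli and Binder \cite{bb} studied the qWiener architecture, in which the filter bank is a linear quantum network under continuous homodyne detection. They proved universality by embedding any stable classical impulse response in a physically realisable network. Their result leaves three questions unanswered.
\begin{itemize}
\item It concerns the mean photocurrent. What error can be reached from one noisy record, with finitely many modes and photons?
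\item The embedding requires active components. Are their passive, randomly sampled oscillators also universal, and what is lost by using them?
\item Does the quantum architecture have an advantage over the classical one? This is posed as an open problem in \cite{bb}.
\end{itemize}
We answer these questions for worst-case approximation on H\"older classes of inputs, which include the class of Boyd and Chua.
\begin{itemize}
\item The random passive reservoir of \cite{bb} is almost surely universal in a single shot (Theorem~\ref{th:random}).
\item We find the optimal error, up to constants and jointly in the number of modes and the photon flux, for concatenated, passive and general networks, with coherent and with squeezed light (Theorem~\ref{th:main}). This is the main result. The upper bounds hold for all fading-memory filters with one reservoir. The lower bounds hold even for a reservoir designed for the target.
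\item With coherent light, the classical Wiener architecture has the optimal rate among all quantum devices, including deep, nonlinear and adaptive ones (Theorem~\ref{th:any}). With squeezed light, qWiener architectures exceed that rate (Corollary~\ref{co:adv}).
\end{itemize}
All results are analytical. The proofs are in Appendix~\ref{app:proofs}.

\section{Background and preliminaries}

\subsection{Fading-memory filters}

A causal time-invariant filter is determined by its output at time $0$. We therefore write $u(\tau)$, $\tau\ge0$, for the input at time $-\tau$, and identify a filter with a functional $F(u)$.

Fix $s>0$ and let $m$ be the largest integer smaller than $s$. The input class $U_s$ consists of the functions $u:[0,\infty)\to\R$ with
\[
|u^{(k)}|\le1\quad(0\le k\le m),\qquad |u^{(m)}(x)-u^{(m)}(y)|\le|x-y|^{s-m}.
\]
The case $s=1$ is that of \cite{boyd}. We use the norm
\[
\|u\|_*=\sup_{\tau\ge0}e^{-\tau}|u(\tau)|.
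\]
On $U_s$, every positive weight decreasing to zero induces the same topology, that of locally uniform convergence. By the Arzel\`a--Ascoli theorem, $U_s$ is compact.

\begin{definition}
A filter $F:U_s\to\R$ has \emph{fading memory} if it is continuous for $\|\cdot\|_*$. A \emph{modulus} of $F$ is a continuous, concave, nondecreasing function $\varpi$ with $\varpi(0)=0$ and $|F(u)-F(v)|\le\varpi(\|u-v\|_*)$. The filter is \emph{Lipschitz} if $\varpi(x)=x$ is a modulus.
\end{definition}

By compactness, every fading-memory filter has a modulus. An example of a Lipschitz filter is the peak detector $F_{\rm pk}(u)=\|u\|_*$.

\subsection{Quantum systems}

\subsubsection{Linear quantum networks}

We consider stable, physically realisable, time-invariant linear quantum systems \cite{nurdin} with $n$ modes $\check a$ and any finite number of fields $\check b$, started in the infinite past. The field quadratures are $\check q=\check b+\check b^*$ and $\check p=-i(\check b-\check b^*)$. Thus $[\check q_j(t),\check p_k(t')]=2i\delta_{jk}\delta(t-t')$, and vacuum noise has unit spectral density. The output fields obey the same commutation relations. We distinguish three nested classes.

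\begin{definition}
A \emph{general} network is any such system. It is \emph{passive} if
\begin{equation}\label{eq:passive}
\dot{\check a}=-\big(i\Omega+\tfrac12N^\dagger N\big)\check a-N^\dagger S\check b,\qquad
\check b^{\rm out}=N\check a+S\check b,
\end{equation}
with $\Omega$ Hermitian and $S$ unitary. It is \emph{concatenated} if, in addition, $\Omega=\operatorname{diag}(\omega_j)$ and $N=\operatorname{diag}(\sqrt{\kappa_j})$.
\end{definition}

In a concatenated network, $S$ distributes the light among uncoupled oscillators and sets their phases. We use three standard facts \cite{nurdin}. A series connection of networks is a network. The transfer matrix of a passive network is unitary on the imaginary axis. Finally, for $\Gamma\ge1$ and $W>0$, a one-mode degenerate parametric amplifier acts on $\check q$ and $\check p$ by the transfer functions
\begin{equation}\label{eq:dpa}
\frac{\Gamma W-z}{z+W}\qquad\text{and}\qquad\frac{W-z}{z+\Gamma W}.
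\end{equation}

\subsubsection{Input light and measurement}

As in \cite{bb}, the signal is the amplitude of the input light. The first input field is displaced by $\sqrt P\,u$, so the signal carries at most $P$ photons per unit time. The light is called \emph{coherent} if the undisplaced fields are in the vacuum. It is called \emph{squeezed} if they are in any zero-mean stationary Gaussian state, independent of $u$, with total photon flux at most $P$. Entanglement between the fields is allowed.

Each output field is homodyned continuously. A photocurrent contains white noise, so a static readout can act on it only through a detector response. Fix a Lipschitz function $r\ge0$ on $\R$, supported in $[0,1]$, with $\|r\|_2=1$. All detectors have the response $r_\Delta(x)=\Delta^{-1/2}r(x/\Delta)$, where $\Delta>0$ can be chosen freely. The readout receives
\[
Y=\int r_\Delta(x)\,\check q^{\rm out}(-x)\,dx .
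\]
The output quadratures commute at all times, so $Y$ is a classical Gaussian vector, and its law includes both shot noise and back-action. Its covariance $\Sigma$ is independent of $u$, and is invertible by the uncertainty relation. For a passive network with coherent light, $\Sigma=I$. The mean is
\begin{equation}\label{eq:mean}
\E_uY=g\int_{[0,\infty)}\bar u(x)\,\mathbf h(dx),\qquad
g=2\sqrt{P\Delta}\,\|r\|_1,\qquad
\bar u(x)=\frac{1}{\|r\|_1}\int r(y)u(x+\Delta y)\,dy .
\end{equation}
Here $\mathbf h(dx)=\mathsf D\,\delta_0(dx)+\mathsf Ce^{\mathsf Ax}\mathsf B\,dx$ is the impulse response from $\check q_1$ to $\check q^{\rm out}$, and $\mathsf A$ is a real $2n\times2n$ matrix. Note that $\bar u\in U_s$. For a concatenated network,
\begin{equation}\label{eq:hconc}
h_j(dx)=\Re\Big[S_{j1}\big(\delta_0(dx)-\kappa_je^{-(\kappa_j/2+i\omega_j)x}dx\big)\Big].
\end{equation}

\begin{definition}
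A \emph{reservoir} $\mathcal R$ consists of a network, a state of the undisplaced light, and values of $P$ and $\Delta$. Its \emph{single-shot error} on $F$ is
\begin{equation}\label{eq:err}
\err(\mathcal R,F)=\inf_f\ \sup_{u\in U_s}\E_u|f(Y)-F(u)|,
\end{equation}
where $f$ ranges over measurable functions.
\end{definition}

\begin{remark}
The detectors share one response so that the filter bank resides in the quantum network. Individually designed electronic filters would themselves form a classical Wiener architecture. We treat that case in Section~\ref{sec:adv}. The budget $P$ counts the light entering the network, and excludes pumps and local oscillators.
\end{remark}

Throughout, $c$ and $C$ denote positive constants that depend only on $s$ and $r$.

\section{Main results}

We first show that passive components suffice for universality. We then state the optimal rates and the constructions and information bounds behind them. Last, we compare with the classical architecture.

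\subsection{Universality of concatenated oscillators}

\begin{theorem}\label{th:random}
Let $(\kappa_j,\omega_j,\vartheta_j)$, $j\ge1$, be independent samples from a law whose support in $(0,\infty)\times\R\times(\R/2\pi\mathbb Z)$ has nonempty interior. Fix $n_c\ge1$. For $n$ a multiple of $n_c$, concatenate the first $n$ oscillators, with $S_{j1}=e^{i\vartheta_j}/\sqrt n$ and coherent light, and sum their outputs in consecutive blocks of $n_c$.

With probability one, for every fading-memory $F$ and every $\epsilon>0$ there are $n,\Delta,P$ and a polynomial $f$ of the block sums such that $\sup_{u\in U_s}\E_u|f-F(u)|<\epsilon$.
\end{theorem}

The hypothesis holds for the uniform, Cauchy and von Mises distributions used in \cite{bb}. Active components therefore add nothing to the set of approximable filters. They do change the cost, as the next theorem shows.

\subsection{Optimal rates}

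Assign to each class the exponents
\[
(\beta,\gamma)=(3,2)\ \text{(concatenated)},\qquad(2,2)\ \text{(passive)},\qquad(1,1)\ \text{(general)},
\]
and define
\begin{equation}\label{eq:rate}
\varepsilon(n,P)=n^{-s}+\varepsilon_P,\qquad
\varepsilon_P=\begin{cases}
(\log P/P)^{s/(2s+\beta)}&\text{for coherent light},\\[1mm]
(\log P/P^2)^{s/(2s+\beta+\gamma)}&\text{for squeezed light}.
\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
Fix one of the three classes and one of the two kinds of light. Let $n\ge1$ and $P\ge2$, and consider the corresponding reservoirs with at most $n$ modes and flux $P$.
\begin{enumerate}
\item[(i)] One of them, $\mathcal R$, satisfies
\[
\err(\mathcal R,F)\le C\,\varpi\big(\varepsilon(n,P)\big)
\]
for every fading-memory filter $F$ and every modulus $\varpi$ of $F$. This remains true if the readouts in \eqref{eq:err} are restricted to polynomials.
\item[(ii)] All of them satisfy
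\[
\err(\mathcal R,F_{\rm pk})\ge c\,\varepsilon(n,P).
\]
Moreover, for each modulus $\varpi$ there is a filter with that modulus on which all of them have error at least $c\,\varpi(\varepsilon(n,P))$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
network & coherent light & squeezed light\\
\hline
concatenated & $\epsilon^{-5}\log(1/\epsilon)$ & $\epsilon^{-7/2}\sqrt{\log(1/\epsilon)}$\\
passive & $\epsilon^{-4}\log(1/\epsilon)$ & $\epsilon^{-3}\sqrt{\log(1/\epsilon)}$\\
general & $\epsilon^{-3}\log(1/\epsilon)$ & $\epsilon^{-2}\sqrt{\log(1/\epsilon)}$\\
\hline
\end{tabular}
\caption{Order of the photon flux that is necessary and sufficient for error $\epsilon$ on all Lipschitz filters, for $s=1$. In each case, order $1/\epsilon$ modes are necessary, and they suffice at the stated flux.}
\end{table}

\begin{remark}
The squeezed light in (i) is prepared with $O(n)$ auxiliary modes, so counting these modes would not change the rates. The squeezed rates assume ideal detection. With a fixed detector efficiency $\eta_{\rm d}<1$ we have $\Sigma\succeq(1-\eta_{\rm d})I$. Inequality \eqref{eq:frob} below then limits concatenated and passive networks to their coherent rates.
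\end{remark}

\subsection{Construction of the optimal reservoirs}

An oscillator with $\kappa=2$ and detuning $\omega$ computes
\[
Z_v(\omega)=\int_0^\infty e^{-(1+i\omega)x}v(x)\,dx .
\]
To resolve the history at a time scale $\ell$, we need to invert this transform stably from $O(1/\ell)$ samples. We use one frequency comb for each octave, with finer spacing at lower frequencies. Rescaled copies of the combs remove the effect of the edge at $x=0$.

\begin{lemma}\label{lem:comb}
Let $\ell=2^{-I}$ with $I\ge0$ an integer. There are real frequencies $(\nu_j)_{j\in\Lambda}$, not necessarily distinct, with $|\Lambda|\le C/\ell$, and complex coefficients $c_j(\tau)$, such that for all $\tau\ge0$ and $v\in U_s$:
\begin{enumerate}
\item[(a)] $\big|e^{-\tau}v(\tau)-\sum_jc_j(\tau)Z_v(\nu_j)\big|\le C\ell^s$;
\item[(b)] $\sum_jc_j(\tau)=0$;
\item[(c)] $\sum_j|c_j(\tau)|^2\le C/\ell$;
\item[(d)] $\int_0^\infty e^{-x}\big|\sum_jc_j(\tau)e^{-i\nu_jx}\big|^2dx\le C/\ell$.
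\end{enumerate}
\end{lemma}

Property (b) cancels the direct reflection in \eqref{eq:hconc}. Properties (c) and (d) control the noise. The precision, or inverse variance, available at scale $\ell$ turns out to be
\begin{equation}\label{eq:lambda}
\lambda(\ell)=P\ell^\beta\quad\text{(coherent)},\qquad
\lambda(\ell)=P\ell^\beta(1+P\ell^\gamma)\quad\text{(squeezed)}.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $\ell=2^{-I}$. In each of the six cases there is a reservoir with at most $C/\ell$ modes and $\Delta=\ell$, together with linear functions $T_\tau$ of $Y$, such that for all $\tau\ge0$ and $u\in U_s$,
\[
|\E_uT_\tau-e^{-\tau}\bar u(\tau)|\le C\ell^s,\qquad\Var T_\tau\le C/\lambda(\ell).
\]
\end{proposition}

\begin{remark}
The exponent $\beta$ has a physical reading. An interval of length $\ell$ carries $P\ell$ photons. A passive memory must share them among the $1/\ell$ later detection windows in which that interval is still needed, which costs a factor $\ell$. Amplification avoids this cost. Uncoupled oscillators lose a second factor $\ell$, because each one reflects the light outside its own linewidth.
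\end{remark}

\subsection{Limits on the information reaching the readout}

Fix a smooth function $\Phi$ supported in $[0,1]$ such that $\phi=\Phi'$ has $\|\phi\|_\infty=1$. For an integer $M\ge1$, $\ell=1/M$ and $t_0\in[1,2]$, put
\[
\phi_k(\tau)=\phi\Big(\frac{\tau-t_0}{\ell}-k\Big),\qquad u_\theta=\sum_{k=0}^{M-1}\theta_k\phi_k .
\]
The bumps do not overlap and lie in $[1,3]$. Hence, for some $c_1>0$ depending on $s$,
\begin{equation}\label{eq:bumps}
u_\theta\in U_s\ \text{ if }\ \|\theta\|_\infty\le c_1\ell^s,\qquad
e^{-3}\|\theta\|_\infty\le\|u_\theta\|_*\le e^{-1}\|\theta\|_\infty .
\end{equation}
On the input $u_\theta$ we have $Y\sim\mathcal N(H\theta,\Sigma)$ for a matrix $H$. The Fisher matrix is $J=H^\top\Sigma^{-1}H$.

\begin{proposition}\label{prop:fisher}
For a reservoir with $n$ modes, $\operatorname{rank}J\le2n+1$. In each of the six cases, for every reservoir and every $M$, there is $t_0\in[1,2]$ such that for all $\eta\in(0,1)$ at most $\eta M$ eigenvalues of $J$ exceed $C\eta^{-2}\lambda(\ell)$.
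\end{proposition}

A reservoir can still measure a few directions very accurately, for instance by spending all its squeezing on them. The next lemma shows that this does not help.

\begin{lemma}\label{lem:test}
There are absolute constants $\eta_0\in(0,1)$ and $M_0$ with the following property. Suppose that $M\ge M_0$ and that at most $\eta_0M$ eigenvalues of $J$ exceed $\lambda\ge0$. Let $\epsilon>0$ satisfy $2\epsilon\le c_1\ell^s$ and $16\epsilon^2\lambda\le\log M$. Let $F$ be a filter with
\[
F(u)\le y_0\ \text{ for }\|u\|_*\le0.02\,\epsilon,\qquad F(u)\ge y_1>y_0\ \text{ for }\|u\|_*\ge0.04\,\epsilon .
\]
Then $\err(\mathcal R,F)\ge(y_1-y_0)/8$.
\end{lemma}

\subsection{Comparison with the classical Wiener architecture}\label{sec:adv}

The classical architecture homodynes the input beam directly, and passes the photocurrent through classical linear filters and a static readout. By a \emph{device} we mean any quantum measurement, with a real outcome $o$, on the entire past of the input fields. This covers deep networks, non-Gaussian elements, feedback and unlimited memory.

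\begin{theorem}\label{th:any}
Let the light be coherent and $P\ge2$. Every device satisfies
\[
\sup_{u\in U_s}\E_u|o-F_{\rm pk}(u)|\ge c\,(\log P/P)^{s/(2s+1)} .
\]
There is one classical filter bank whose error on every Lipschitz filter is at most $C(\log P/P)^{s/(2s+1)}$.
\end{theorem}

Comparing exponents in Theorems~\ref{th:main} and \ref{th:any} gives the following.

\begin{corollary}\label{co:adv}
At equal total input flux, the worst-case error of qWiener architectures with squeezed light on Lipschitz filters is smaller, by a positive power of $P$, than that of every device with coherent light. This holds for general networks for all $s>0$, for passive networks exactly when $s>1$, and for concatenated networks exactly when $s>3/2$.
\end{corollary}

\begin{remark}
The advantage is in precision per photon, and its source is the state of the light. Classical filters applied to the homodyne record of a squeezed beam also attain the best of the six rates. We claim no advantage in computational complexity.
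\end{remark}

\section{Connection to previous work}

Nokkala \emph{et al.} \cite{nokkala} treated the universality of Gaussian reservoirs. Benavoli and Binder \cite{bb} added physical realisability and continuous measurement, and their work is the closest to ours. They deal with noise by filtering or by repeated runs during training, and give no error bound. Theorem~\ref{th:random} removes the active components from their universality theorem and includes the noise. Theorem~\ref{th:main} makes it quantitative and optimal.

Several later works are quantitative. Ehlers \emph{et al.} \cite{ehlers} prove universality of an atom in front of a mirror, in its linear limit, using an equidistant comb of modes. Their theorem is an upper bound for discrete-time targets with convergent Volterra series, and its readout uses expectation values estimated from repeated shots. Soh \cite{soh} encodes the input in a pump phase and bounds the shots per feature for a fixed input character by $O(\epsilon^{-3})$. Zhang \emph{et al.} \cite{zhang} compute the finite-shot risk of a given time-multiplexed circuit. Baumann \emph{et al.} \cite{baumann} bound the memory depth of depolarised qubit reservoirs from both sides. Garc\'ia-Beni \emph{et al.} \cite{garcia} found numerically that squeezing improves robustness to readout noise. These models differ from ours. To our knowledge, matching upper and lower approximation bounds in modes and photons have not been given before for linear quantum reservoirs.

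The rates for general networks have known counterparts in estimation theory. The expression $(\log P/P)^{s/(2s+1)}$ is the classical sup-norm rate of nonparametric regression; see \cite{tsybakov}, and \cite{lepski} for the estimation of norms. The exponents $s/(2s+1)$ and $s/(s+1)$ are those of the standard and Heisenberg limits for a fluctuating optical phase \cite{berry}. Minimax estimation for coherent fields is studied in \cite{butucea}. The fact that a noisy linear memory without amplification must share a fixed amount of Fisher information among its delays goes back to Ganguli, Huh and Sompolinsky \cite{ganguli}.

Our constructions borrow the reflection method of Hestenes \cite{hestenes}, orthonormal filter realisations \cite{wiener,heuberger}, squeezing of unused ports and phase-sensitive preamplification \cite{caves}, and filter cavities \cite{kimble}. The lower bounds use the $\chi^2$ method for mixtures \cite{ingster}, a quantum $\chi^2$ inequality \cite{temme}, and the uncertainty argument underlying the waveform Cram\'er--Rao bound \cite{tsang}.

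\section{Conclusions}

Uncoupled passive oscillators already make the qWiener architecture universal from a single measurement record, and they do so with the optimal order of modes. Coupling, amplification and squeezing each reduce the required photon flux by a power of the accuracy, and we have determined these powers exactly. With coherent light, the best worst-case rate is that of the classical Wiener architecture. Squeezed light improves on it.

Future work -- Our rates concern the best design in each class. The rate of a given random ensemble, the sharp constants, and the optimal rates under nonlinear input encodings remain to be found.

\appendix

\section{Proofs}\label{app:proofs}

We write $s'=\min(s,1)$, so that $|u(x)-u(y)|\le|x-y|^{s'}$ on $U_s$. The Fourier transform is $\hat V(\omega)=\int V(x)e^{-i\omega x}dx$. For matrices and operators, $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|_{\rm tr}$ the trace norm.

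\paragraph*{Proof of Theorem~\ref{th:random}.}
Let $\mathcal L$ be the Laplace transform. For $\xi=(\kappa,\omega,\vartheta)$ put
\[
\Psi_\xi(v)=\Re\big[e^{i\vartheta}\big(v(0)-\kappa\,\mathcal Lv(\kappa/2+i\omega)\big)\big].
\]
This is continuous in $\xi$, and continuous in $v\in U_s$ by dominated convergence. Let $\Xi$ be the support of the sampling law. Almost surely, the blocks of samples are dense in $\Xi^{n_c}$. Fix such a realisation.

We claim that the block sums of the $\Psi_{\xi_j}$ separate the points of $U_s$. Suppose that they all vanish on $w=v-v'$. By density and continuity, $\sum_{k=1}^{n_c}\Psi_{\xi'_k}(w)=0$ for all $\xi'_1,\dots,\xi'_{n_c}\in\Xi$. Taking these points equal gives $\Psi_\xi(w)=0$ on an open set. Varying $\vartheta$ shows that $\mathcal Lw$ is constant on a vertical segment. It is analytic in the right half-plane and tends to zero at $+\infty$, so it vanishes. Hence $w=0$.

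By the Stone--Weierstrass theorem, some polynomial $f_0$ in finitely many block sums approximates $F$ within $\epsilon/3$ on $U_s$. This fixes $n$. Since $\|\bar u-u\|_\infty\le\Delta^{s'}$, we can fix $\Delta$ so that $|F(\bar u)-F(u)|\le\epsilon/3$ on $U_s$. By \eqref{eq:mean} and \eqref{eq:hconc}, the variables $\sqrt n\,Y_j/g$ equal $\Psi_{\xi_j}(\bar u)$ plus independent centred Gaussians of variance $n/g^2$. Apply $f_0$ to their block sums. The means are bounded uniformly in $u$, so the expected change due to the noise tends to zero uniformly as $P\to\infty$. \hfill\qed

\paragraph*{Proof of Lemma~\ref{lem:comb}.}
\emph{Extension.} Choose real $\alpha_1,\dots,\alpha_{m+2}$ solving the Vandermonde system
\[
\sum_k\alpha_k(-k)^l=1,\qquad l=-1,0,\dots,m .
\]
Put $V(x)=e^{-x}v(x)$ for $x\ge0$, and $V(x)=\sum_k\alpha_kV(-kx)$ for $x<0$. The equations with $l\ge0$ make $V$ of class $C^m$ on $\R$. We have $|V^{(l)}(x)|\le Ce^{-|x|}$ for $l\le m$, and $|V^{(m)}(x+y)-V^{(m)}(x)|\le Ce^{-|x|}|y|^{s-m}$ for $|y|\le1$. Put $R=2s+2$. Then, for all $x,y$,
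\begin{equation}\label{eq:taylor}
\Big|V(x+y)-\sum_{l=0}^mV^{(l)}(x)\frac{y^l}{l!}\Big|\le C|y|^s\frac{(1+|y|)^R}{(1+|x|)^R}.
\end{equation}
For $|y|\le1$ this is Taylor's theorem. For $|y|>1$, bound each term separately and use $1+|x|\le(1+|x+y|)(1+|y|)$. A change of variables gives
\begin{equation}\label{eq:Vhat}
\hat V(\omega)=Z_v(\omega)+\sum_k\frac{\alpha_k}{k}Z_v(-\omega/k).
\end{equation}
The equation with $l=-1$ says that the coefficients in \eqref{eq:Vhat} sum to zero.

\emph{Dyadic decomposition.} Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $Q_a$ be the Fourier multiplier $\chi(2^{-a}\omega)$, for $a=0,\dots,I$. Its kernel is a dilated Schwartz function with integral one and vanishing higher moments. Thus \eqref{eq:taylor} gives
\[
|Q_aV(x)-V(x)|\le C2^{-as}(1+|x|)^{-R}.
\]
Set $V_0=Q_0V$, and $V_a=(Q_a-Q_{a-1})V$ for $a\ge1$. Then
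\[
|V_a(x)|\le C2^{-as}(1+|x|)^{-R},\qquad\Big\|V-\sum_{a=0}^IV_a\Big\|_\infty\le C\ell^s .
\]
Also $\hat V_a=\chi_a\hat V$, where $|\chi_a|\le1$ and $\chi_a$ vanishes for $|\omega|>2^{a+1}$.

\emph{Sampling.} Put $L_a=2^{(I-a)/2}\ge1$, and define
\[
\tilde V_a(\tau)=\frac{\mathbf 1_{\{\tau\le L_a/2\}}}{L_a}\sum_{\omega\in(2\pi/L_a)\mathbb Z}\chi_a(\omega)\hat V(\omega)e^{i\omega\tau}.
\]
For $0\le\tau\le L_a/2$, Poisson summation gives $\tilde V_a(\tau)=\sum_{l\in\mathbb Z}V_a(\tau+lL_a)$. For $\tau>L_a/2$ we have $\tilde V_a(\tau)=0$. In both cases,
\[
|\tilde V_a(\tau)-V_a(\tau)|\le C2^{-as}L_a^{-R}=C\ell^s2^{-(I-a)}.
\]
Substitute \eqref{eq:Vhat} into $\sum_a\tilde V_a(\tau)$, and let $\Lambda$ index the resulting terms. This defines $\nu_j$ and $c_j(\tau)$ independently of $v$, and proves (a) and (b).

Level $a$ has at most $C2^aL_a$ terms, with coefficients of modulus at most $C/L_a$. Hence
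\[
|\Lambda|\le C\sum_a2^{(I+a)/2}\le C2^I,\qquad\sum_j|c_j|^2\le C\sum_a2^a/L_a\le C2^I,
\]
which proves the count and (c).

For (d), collect the terms with a given $a$ that come from a given summand of \eqref{eq:Vhat}. They form a trigonometric polynomial in $x$ with a period $L\in[L_a,(m+2)L_a]$. By Parseval's identity, its squared modulus has integral at most $C2^a$ over one period. Since $L\ge1$, its squared norm in $L^2([0,\infty),e^{-x}dx)$ is also at most $C2^a$. The triangle inequality and $\sum_a2^{a/2}\le C2^{I/2}$ give (d). \hfill\qed

\paragraph*{Proof of Proposition~\ref{prop:upper}.}
We apply Lemma~\ref{lem:comb} to $v=\bar u$. Since $\Delta=\ell$, we have $g^2=4\|r\|_1^2P\ell$. We treat coherent light first.

\emph{Concatenated networks.} Take $n=2|\Lambda|$. For each $j\in\Lambda$, use two oscillators with $\kappa=2$ and detuning $\nu_j$. Their entries in the first column of $S$ are $1/\sqrt n$ and $-i/\sqrt n$. By \eqref{eq:mean} and \eqref{eq:hconc}, their outputs $Y_j,Y_j'$ satisfy
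\[
\E_u(Y_j+iY_j')=\frac g{\sqrt n}\big(\bar u(0)-2Z_{\bar u}(\nu_j)\big).
\]
Put $T_\tau=-\frac{\sqrt n}{2g}\Re\sum_jc_j(\tau)(Y_j+iY_j')$. Properties (a) and (b) bound the bias. Since $\Sigma=I$, property (c) gives $\Var T_\tau\le Cn/(g^2\ell)\le C/(P\ell^3)$.

\emph{Passive networks.} Consider the real span of the functions $e^{-x/2}\cos\nu_jx$ and $e^{-x/2}\sin\nu_jx$ in $L^2[0,\infty)$. Let $\psi=(\psi_1,\dots,\psi_n)^\top$ be an orthonormal basis, so that $n\le2|\Lambda|$. The span is closed under differentiation. Hence $\psi(x)=e^{A_0x}B$, where $B=\psi(0)$ and $A_0$ is real with eigenvalues of real part $-1/2$. Integrating $(\psi\psi^\top)'$ gives $A_0+A_0^\top=-BB^\top$.

Take the signal field $\check b_1$ and $n$ further fields $\check b'$, and set
\begin{equation}\label{eq:network}
\dot{\check a}=(A_0-\tfrac12I)\check a+B\check b_1-\check b',\qquad
\check b_1^{\rm out}=\check b_1-B^\top\check a,\qquad
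\check b'^{\,\rm out}=\check a+\check b'.
\end{equation}
This system is stable. It has the form \eqref{eq:passive}, with $S=I$, $N=(-B,\ I)^\top$ and $\Omega=\frac i2(A_0-A_0^\top)$. Its impulse response from $\check b_1$ to $\check b'^{\,\rm out}$ is $e^{-x/2}\psi(x)$.

Define $k_\tau(x)=\Re\sum_jc_j(\tau)e^{-(1+i\nu_j)x}$. Then $k_\tau(x)=e^{-x/2}w_\tau^\top\psi(x)$ for a real vector $w_\tau$. By (d) and the Cauchy--Schwarz inequality,
\[
\max\big(\|k_\tau\|_1^2,\|k_\tau\|_2^2\big)\le\int_0^\infty e^xk_\tau(x)^2dx=|w_\tau|^2\le C/\ell .
\]
Let $Y'$ be the readings of $\check b'^{\,\rm out}$, and put $T_\tau=w_\tau^\top Y'/g$. Its mean is $\int k_\tau\bar u$, so (a) bounds the bias. Its variance is $|w_\tau|^2/g^2\le C/(P\ell^2)$.

\emph{General networks.} Place the amplifier \eqref{eq:dpa} before the first input of \eqref{eq:network}, and put $T_\tau=w_\tau^\top Y'/(g\Gamma)$. The amplifier replaces the signal by $\Gamma u_W$, where
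\[
u_W(\tau)=u(\tau)+(1+\Gamma^{-1})\int_0^\infty We^{-Wx}\big(u(\tau+x)-u(\tau)\big)dx .
\]
The additional bias is at most $2W^{-s'}\|k_\tau\|_1$. We choose $W$ so large that this is at most $\ell^s$ for all $\tau$.

The network is real, so only the $\check q$ noises affect $T_\tau$. Suppose that the first input has $\check q$ spectrum $\mathsf S(\omega)$ and that the others are in the vacuum. The gain of the amplifier is at most $\Gamma$ at every frequency. The other inputs contribute at most $|w_\tau|^2$ to the variance of $w_\tau^\top Y'$. Therefore
\begin{equation}\label{eq:varamp}
\Var T_\tau\le\frac1{4P}\int|\hat k_\tau(\omega)|^2\frac{|\hat r(\ell\omega)|^2}{\|r\|_1^2}\,\mathsf S(\omega)\frac{d\omega}{2\pi}+\frac{C}{\Gamma^2P\ell^2}.
\end{equation}
For $\mathsf S=1$ and $\Gamma^2=1/\ell$, this is at most $C/(P\ell)$.

\emph{Squeezed light.} Drive the amplifier \eqref{eq:dpa} with vacuum, with gain $G$, with $W=1/\ell$, and with the quadratures interchanged. The output has $\check q$ spectrum
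\[
\mathsf S(\omega)=\frac{1+\ell^2\omega^2}{G^2+\ell^2\omega^2}\le\frac{1+\ell^2\omega^2}{G^2}
\]
and $\check p$ spectrum $1/\mathsf S$. Its photon flux is
\[
\frac14\int\big(\mathsf S+\mathsf S^{-1}-2\big)\frac{d\omega}{2\pi}\le\frac{G^2-1}{8\ell}.
\]
The budget thus allows $d$ independent beams with $G^2=1+8P\ell/d$.

For the general network, use one beam, in the first input, and take $\Gamma^2=G^2/\ell$. Since $(1+\nu^2)|\hat r(\nu)|^2\le\|r\|_1^2+\|r'\|_1^2$, inequality \eqref{eq:varamp} gives $\Var T_\tau\le C/(P\ell G^2)$, with $G^2\ge1+P\ell$.

For the passive network, use one beam in each of the $d=n+1$ inputs. The transfer matrix is unitary and the impulse response is real. Hence $\check q^{\rm out}$ has spectral matrix $\mathsf S(\omega)I$, and
\begin{equation}\label{eq:sigmasq}
\Sigma=I\int|\hat r_\ell|^2\,\mathsf S\,\frac{d\omega}{2\pi}\preceq\frac{1+\|r'\|_2^2}{G^2}\,I,\qquad G^2\ge c(1+P\ell^2).
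\end{equation}

For the concatenated network, use one beam per oscillator. Before the displacement, reflect each beam off an auxiliary oscillator with $\kappa=2$ and the opposite detuning, and then apply $S^\dagger$. These steps preserve the flux. The transfer function from a beam to the corresponding output is
\[
\frac{z-1+i\nu_j}{z+1+i\nu_j}\cdot\frac{z-1-i\nu_j}{z+1-i\nu_j}=\frac{(z-1)^2+\nu_j^2}{(z+1)^2+\nu_j^2}.
\]
It is real and all-pass, so \eqref{eq:sigmasq} holds again.

In the last two cases the means are unchanged, and the coherent bounds on the variance are multiplied by $C/(1+P\ell^2)$. \hfill\qed

\paragraph*{Proof of Proposition~\ref{prop:fisher}.}
By \eqref{eq:mean}, the columns of $H$ lie in the span of $\mathsf D$ and the $2n$ columns of $\mathsf C$. This gives the rank bound.

We will use two facts about the undisplaced light. First, a canonical mode $\check c$ satisfies $\check p^2\le\check q^2+\check p^2=4\check c^*\check c+2$. Second, orthonormal modes supported in a time interval of length $t$ contain, in total, a mean number of photons at most $t$ times the flux.

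\emph{General networks.} For a real vector $v$, the observable $v^\top Y$ is linear in the input quadratures. Let $f_v(\tau)$ be the coefficient of $\check q_1(-\tau)$. Then $v^\top He_k=2\sqrt P\int f_v\phi_k$. The commutator of $v^\top Y$ with $\check p[\phi_k]=\int\phi_k(\tau)\check p_1(-\tau)d\tau$ is $2i\int f_v\phi_k$. Robertson's inequality therefore gives
\[
J_{kk}=\sup_{v\ne0}\frac{(v^\top He_k)^2}{v^\top\Sigma v}\le4P\Var\check p[\phi_k].
\]
The $\phi_k$ are orthogonal, lie in an interval of length one, and have $\|\phi_k\|_2^2\le\ell$. Hence $\tr J\le4P\ell M$ for coherent light, and $\tr J\le4P\ell(2M+4P)$ for squeezed light. In both cases $\tr J\le CM\lambda(\ell)$. Markov's inequality, applied to the eigenvalues, proves the claim.

\emph{Size of $H$ without amplification.} We show that for passive and concatenated networks, and a suitable $t_0$,
\begin{equation}\label{eq:frob}
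\|H\|_F^2\le CP\ell^{\beta-1}\min(1,\ell/\Delta).
\end{equation}
Define
\[
\tilde\phi(x)=\int r_\Delta(y)\,\phi\Big(\frac{x+y}\ell\Big)dy=-\ell\int r_\Delta'(y)\,\Phi\Big(\frac{x+y}\ell\Big)dy,\qquad
\mathbf y(t)=\int\tilde\phi(x-t)\,\mathbf h(dx).
\]
The $k$th column of $H$ is $2\sqrt P\,\mathbf y(t_0+k\ell)$, and $\tilde\phi$ is supported in $[-\Delta,\ell]$. We have $\|r_\Delta\|_2=1$, $\|r_\Delta\|_1\le\Delta^{1/2}$, $\|r'_\Delta\|_1\le C\Delta^{-1/2}$ and $\|r'_\Delta\|_\infty\le C\Delta^{-3/2}$. Young's inequality, applied to both expressions for $\tilde\phi$, yields
\[
\|\tilde\phi\|_2^2\le C\min\Big(\ell^2,\frac{\ell^3}\Delta\Big),\qquad
\|\tilde\phi\|_1^2\le C\min\Big(\Delta\ell^2,\frac{\ell^4}\Delta\Big),\qquad
\|\tilde\phi\|_\infty^2\le C\frac{\ell^4}{\Delta^3}.
\]

For a passive network, unitarity gives $\int_\R|\mathbf y|^2\le\|\tilde\phi\|_2^2$. The average of $\|H\|_F^2$ over $t_0\in[1,1+\ell]$ is thus at most $4P\|\tilde\phi\|_2^2/\ell$. This proves \eqref{eq:frob} with $\beta=2$.

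For a concatenated network, use \eqref{eq:hconc} and let $t\ge1$. If $\Delta\le1/2$, then $\tilde\phi(x-t)$ vanishes for $x<1/2$, while $\kappa e^{-\kappa x/2}\le2$ for $x\ge1/2$. So $|y_j(t)|\le2|S_{j1}|\,\|\tilde\phi\|_1$. If $\Delta>1/2$, we use $|y_j(t)|\le3|S_{j1}|\,\|\tilde\phi\|_\infty$. In both cases $\sum_j|S_{j1}|^2=1$ gives $|\mathbf y(t)|^2\le C\ell^3\min(1,\ell/\Delta)$. Summing over the $M$ columns proves \eqref{eq:frob} with $\beta=3$.

\emph{Coherent light.} Here $\Sigma=I$, so $\tr J=\|H\|_F^2\le CMP\ell^\beta$. Markov's inequality proves the claim.

\emph{Squeezed light.} The centred entries of $Y$ are the $\check q$ quadratures of orthonormal output modes, supported in an interval of length $\Delta$. A passive network conserves the stationary flux, so these modes contain at most $P\Delta$ photons on average. Let $\Sigma_p$ be the covariance of their $\check p$ quadratures. Robertson's inequality reads $(v^\top\Sigma v)(w^\top\Sigma_pw)\ge(v^\top w)^2$. Taking $v=\Sigma^{-1}w$ gives $\Sigma^{-1}\preceq\Sigma_p$.

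Let $\Pi$ be the orthogonal projection onto the range of $H$. An orthonormal basis of this range defines at most $M$ canonical modes, so $\tr(\Pi\Sigma_p)\le4P\Delta+2M$. By the Cauchy--Schwarz inequality for the trace norm and \eqref{eq:frob},
\[
(\tr J^{1/2})^2=\|\Sigma^{-1/2}\Pi H\|_{\rm tr}^2\le\tr(\Pi\Sigma^{-1})\,\|H\|_F^2\le(4P\Delta+2M)\|H\|_F^2\le CM^2P\ell^\beta(1+P\ell^2).
\]
Markov's inequality, applied to the square roots of the eigenvalues, finishes the proof. \hfill\qed

\paragraph*{Proof of Lemma~\ref{lem:test}.}
Put $K=1600$, $\eta_0=1/(16K)$ and $\sigma^2=\epsilon^2/(K\log M)$. Let $\xi\sim\mathcal N(0,\sigma^2I_M)$. A union bound gives
\begin{equation}\label{eq:good}
\Pr(\|\xi\|_\infty>\epsilon/20)\le2/M .
\end{equation}
This random background masks the accurately measured directions.

\emph{Two close mixtures.} Consider the positive semidefinite matrix
\[
A=\epsilon^2H^\top(\Sigma+\sigma^2HH^\top)^{-1}H=\epsilon^2J(I+\sigma^2J)^{-1}.
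\]
Its eigenvalues are at most $K\log M$, and at most $\eta_0M$ of them exceed $(\log M)/16$. So $\tr A\le M(\log M)/8$. The set $\mathcal I=\{k:A_{kk}\le(\log M)/4\}$ therefore has at least $M/2$ elements, and $|A_{kl}|\le(\log M)/4$ for $k,l\in\mathcal I$.

Under hypothesis $0$, let $\theta=\xi$. Under hypothesis $1$, let $\theta=\xi\pm\epsilon e_k$, with the sign and $k\in\mathcal I$ independent and uniform. Under hypothesis $0$, the law of $Y$ is $\mathcal N(0,\Sigma+\sigma^2HH^\top)$. Under hypothesis $1$, it is a mixture of the translates of this law by $\pm\epsilon He_k$. Gaussian integration gives their $\chi^2$ divergence:
\[
\chi^2=\frac1{|\mathcal I|^2}\sum_{k,l\in\mathcal I}(\cosh A_{kl}-1)\le\frac{2M^{1/4}}{M^2}\tr A^2\le2K^2M^{-3/4}\log^2M .
\]
Here we used $\cosh x-1\le x^2e^{|x|}/2$. Choose $M_0\ge16$ so that the right side is at most $1/4$ for all $M\ge M_0$. The total variation distance is then at most $1/4$, so the two error probabilities of any test sum to at least $3/4$.

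\emph{From a readout to a test.} Outside the event in \eqref{eq:good}, relation \eqref{eq:bumps} gives $u_\theta\in U_s$. It also gives $\|u_\theta\|_*<0.02\epsilon$ under hypothesis $0$, and $\|u_\theta\|_*>0.04\epsilon$ under hypothesis $1$. Suppose that a readout has worst-case error $E$, and compare its output with $(y_0+y_1)/2$. By Markov's inequality, the two error probabilities sum to at most $4/M+4E/(y_1-y_0)$. Hence $E\ge(y_1-y_0)/8$. \hfill\qed

\paragraph*{Proof of Theorem~\ref{th:main}.}
Put $\ell_P=\varepsilon_P^{1/s}\le1$.

(i) Let $C_0/\ell$ be the bound on the modes in Proposition~\ref{prop:upper}. Let $\ell$ be the smallest integer power of two with $\ell\ge\max(C_0/n,\ell_P)$. If $\ell>1$, then $\varepsilon(n,P)\ge c$, and the constant readout $F(0)$ suffices. Otherwise, use the reservoir of Proposition~\ref{prop:upper}. It has at most $n$ modes, and by \eqref{eq:rate} and \eqref{eq:lambda},
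\begin{equation}\label{eq:choice}
\ell^s\le C\varepsilon(n,P),\qquad\lambda(\ell)\ge\ell^{-2s}\log P,\qquad\log(2/\ell)\le C\log P .
\end{equation}

We first undo the detector response. Averaging against $r/\|r\|_1$ is a bijection on the polynomials of degree at most $m$, and such a polynomial is determined by its values at $0,\dots,m$. So there are $\mu_0,\dots,\mu_m$, independent of $\ell$, such that $u(\tau)=\sum_k\mu_k\bar u(\tau+k\ell)$ whenever $u$ is such a polynomial. For $u\in U_s$, Taylor's theorem shows that this identity holds up to $C\ell^s$. The Gaussian variable
\[
X_\tau=\sum_{k=0}^m\mu_ke^{k\ell}\,T_{\tau+k\ell}
\]
thus estimates $e^{-\tau}u(\tau)$ with bias at most $C\ell^s$ and variance at most $C/\lambda(\ell)$.

Let $\mathcal T$ be the set of multiples of $\ell^{\max(s,1)}$ in $[0,s\log(2/\ell)]$. Then $\log(2|\mathcal T|)\le C\log(2/\ell)$. H\"older continuity and the decay of the weight give, for $u,v\in U_s$,
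\[
\|u-v\|_*\le\max_{\tau\in\mathcal T}e^{-\tau}|u(\tau)-v(\tau)|+C\ell^s .
\]
Write $D(v)=\max_{\tau\in\mathcal T}|X_\tau-e^{-\tau}v(\tau)|$. The Gaussian maximal inequality and \eqref{eq:choice} give
\[
\E_uD(u)\le C\ell^s+C\sqrt{\log(2/\ell)/\lambda(\ell)}\le C\ell^s .
\]
Fix a finite $\ell^s$-net of $U_s$, and let $\tilde u$ be its first element minimising $D$. Then $D(\tilde u)\le D(u)+\ell^s$, so $\|\tilde u-u\|_*\le2D(u)+C\ell^s$. Take $f(Y)=F(\tilde u)$. Jensen's inequality and the concavity of $\varpi$ give
\[
\E_u|f(Y)-F(u)|\le\varpi(C\ell^s)\le C\varpi(\varepsilon(n,P)).
\]

It remains to pass to polynomials. The means $\E_uY$ form a bounded set, so the densities of $Y$ are dominated by one multiple of the density of $\mathcal N(0,2\Sigma)$. The function $f$ is bounded, and polynomials are dense in $L^2$ of a Gaussian measure. Hence $\sup_u\E_u|f(Y)-f_0(Y)|$ can be made arbitrarily small with a polynomial $f_0$.

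(ii) We give two choices of $(M,\epsilon)$ that satisfy the hypotheses of Lemma~\ref{lem:test} for every reservoir under consideration, with $t_0$ as in Proposition~\ref{prop:fisher}.

First, take $M=\max(M_0,\lceil(2n+1)/\eta_0\rceil)$. By the rank bound we may take $\lambda=0$. Then $\epsilon=c_1M^{-s}/2\ge cn^{-s}$ is admissible.

Second, take $M=M_0\lceil1/\ell_P\rceil$. Then $c\ell_P\le\ell\le\ell_P$ and $\log M\ge c\log P$. For squeezed light, $\gamma\le\beta$ gives $P\ell^\gamma\ge cP^{1-2\gamma/(2s+\beta+\gamma)}\ge c$, so $\lambda(\ell)\le CP^2\ell^{\beta+\gamma}$. For both kinds of light we obtain $\lambda(\ell)\le C\ell^{-2s}\log M$. Proposition~\ref{prop:fisher} with $\eta=\eta_0$ then shows that $\epsilon=c\,\varepsilon_P$ is admissible.

The larger of the two values satisfies $\epsilon\ge c\,\varepsilon(n,P)$. Lemma~\ref{lem:test} gives $\err(\mathcal R,F_{\rm pk})\ge\epsilon/400$.

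Given a modulus $\varpi$, take $F(u)=\varpi(\max(\|u\|_*-0.02\epsilon,0))$. Since $\varpi$ is subadditive, it is a modulus of $F$. Lemma~\ref{lem:test} and concavity give $\err(\mathcal R,F)\ge\varpi(0.02\epsilon)/8\ge c\,\varpi(\varepsilon(n,P))$. \hfill\qed

\paragraph*{Proof of Theorem~\ref{th:any}.}
\emph{Upper bound.} Pass the photocurrent, smoothed by $r_\ell$, through classical filters with impulse responses $e^{-x/2}\psi(x)$. Combine their outputs with the weights $w_\tau/g$. The result has mean $\int k_\tau\bar u$. Its variance is the first term of \eqref{eq:varamp} with $\mathsf S=1$, which is at most $C/(P\ell)$. The proof of Theorem~\ref{th:main}(i) now applies with $\beta=1$.

\emph{Lower bound.} Let $K,\sigma,\xi$ be as in the proof of Lemma~\ref{lem:test}, with $M\ge16$ and $2\epsilon\le c_1\ell^s$. Compare $\theta=\xi$ with $\theta=\xi+\epsilon e_k$, where $k$ is uniform over all $M$ indices.

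On the input $u_\theta$, the mode $\phi_k/\|\phi_k\|_2$ is in a coherent state with $\langle\check q\rangle=\zeta\theta_k$, where $\zeta^2=4P\|\phi_k\|_2^2\le4P\ell$. All other modes are in the vacuum. The two averaged states are therefore
\[
\rho_0=\rho^{\otimes M},\qquad\rho_1=\frac1M\sum_{k=0}^{M-1}\rho^{\otimes k}\otimes\rho'\otimes\rho^{\otimes(M-1-k)} .
\]
Here $\rho$ is a centred Gaussian state with quadrature variances $1+v$ and $1$, where $v=\zeta^2\sigma^2$. The state $\rho'$ is $\rho$ shifted by $\zeta\epsilon$ in $\check q$.

A squeezing unitary on each mode leaves the trace distance unchanged. It turns $\rho$ into the thermal state whose mean photon number satisfies $\bar n(\bar n+1)=v/4$. It turns $\rho'$ into the same state displaced by the amplitude $z_0=\frac12\zeta\epsilon(1+v)^{-1/4}$. We may thus assume that
\[
\rho=\frac{y^{-2\check c^*\check c}}{\bar n+1},\qquad y=\sqrt{1+1/\bar n},\qquad\rho'=\E\,|z\rangle\langle z| ,
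\]
where $|z\rangle$ is a coherent state and $z$ is a circular complex Gaussian with mean $z_0$ and variance $\bar n$. For a Gaussian of this variance and mean $\mu$, and for $t\bar n<1$,
\begin{equation}\label{eq:gauss}
\E\,e^{t|z|^2}=\frac1{1-t\bar n}\exp\frac{t|\mu|^2}{1-t\bar n}.
\end{equation}

Define $\varrho=\E\,\rho^{-1/4}|z\rangle\langle z|\rho^{-1/4}$. It is of trace class by \eqref{eq:gauss}, because $(y-1)\bar n=1/(y+1)<1$. It satisfies $\rho^{1/4}\varrho\rho^{1/4}=\rho'$. Let $z'$ be an independent copy of $z$, and put $z_\pm=(z\pm z')/\sqrt2$. These two variables are independent, with variance $\bar n$ and means $\sqrt2z_0$ and $0$. By \eqref{eq:gauss},
\[
\tr\varrho^2=\E\,|\langle z|\rho^{-1/2}|z'\rangle|^2=(\bar n+1)\,\E\,e^{(y-1)|z_+|^2-(y+1)|z_-|^2}
=\exp\frac{2z_0^2}{\sqrt{\bar n(\bar n+1)}}=\exp\frac{\zeta^2\epsilon^2}{\sqrt{v(1+v)}} .
\]
Since $\zeta^2\epsilon^2=Kv\log M$, we have $\tr\varrho^2\le M^{K\sqrt v}$. Assume that
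\begin{equation}\label{eq:cond}
16KP\ell\epsilon^2\le\log M .
\end{equation}
Then $v\le(2K)^{-2}$, and so $\tr\varrho^2\le\sqrt M$.

Let $X_k$ be the tensor product with $\varrho-\rho^{1/2}$ in position $k$ and $\rho^{1/2}$ elsewhere. Put $X=M^{-1}\sum_kX_k$, so that $\rho_1-\rho_0=\rho_0^{1/4}X\rho_0^{1/4}$. Since $\tr\rho^{1/2}(\varrho-\rho^{1/2})=0$, the $X_k$ are orthogonal in the Frobenius inner product. H\"older's inequality for Schatten norms gives
\[
\|\rho_1-\rho_0\|_{\rm tr}^2\le\|X\|_F^2=\frac{\tr\varrho^2-1}M\le M^{-1/2}\le\frac14 .
\]
The two outcome laws of any device are thus within total variation distance $1/4$. The last step of the proof of Lemma~\ref{lem:test} shows that its error on $F_{\rm pk}$ is at least $\epsilon/400$.

Finally, take $M=16\lceil(P/\log P)^{1/(2s+1)}\rceil$ and $\epsilon=c(\log P/P)^{s/(2s+1)}$. For small $c$, both \eqref{eq:cond} and $2\epsilon\le c_1\ell^s$ hold. \hfill\qed

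\end{document}
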